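# Sharp integral criteria for the Lavrentiev gap: variable exponents, double phase energies and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balci, Diening and Surnachev constructed fractal examples of the Lavrentiev gap for the integrands $t^{P(x)}$, $t^p+a(x)t^q$ and $a(x)t^p$. For each model we determine how regular such an example can be. We give an integral or series whose divergence implies density of smooth functions, and whose convergence allows a gap. For exponents $P\ge p$ with modulus of continuity $k\log\log\frac1r/\log\frac1r$, the critical constant is $k=p\max\{1,\frac{p-1}{d-1}\}$. For the double phase energy, the critical Hölder modulus can be weakened by the factor $\log^\kappa\frac1r$ and by no larger power, where $\kappa=q$ for $p<d$ and $\kappa=\frac{p(q-1)}{p-1}$ for $p\ge d$. For weights, the sharp condition is of Carleman type.

## 1. Introduction

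### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. An *integrand* is a function $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ that is measurable in $x$, continuous and nondecreasing in $t$, has $0<\varphi(\cdot,1)\in L^1(\Omega)$, and satisfies

$$\Lambda^{-1}s^p\varphi(x,t)\le\varphi(x,st)\le\Lambda s^q\varphi(x,t)\qquad(s\ge1,\ t\ge0)\tag{1}$$

for some $1<p\le q<\infty$ and $\Lambda\ge1$. Put

$$\mathcal F(w)=\int_\Omega\varphi(x,|\nabla w|)\,dx,\qquad W=\{w\in W^{1,1}(\Omega):\mathcal F(w)<\infty\},\qquad W_0=W\cap W^{1,1}_0(\Omega).$$

Convergence in $W$ means $\|w_n-w\|_1+\mathcal F(w_n-w)\to0$, which is the usual norm convergence. Let $H$ and $H_0$ be the closures of $C^\infty(\Omega)\cap W$ and $C_c^\infty(\Omega)$.

We call $\varphi$ **regular** if $C^\infty(\overline\Omega)$ is dense in $W$ and $C_c^\infty(\Omega)$ is dense in $W_0$. We say that $\varphi$ **has a gap** if all three conclusions of the main theorems of [BDS] hold:

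* **(a)** $H\ne W$ and $H_0\ne W_0$.
* **(b)** $\inf_{W_0}(\mathcal F+\ell)<\inf_{H_0}(\mathcal F+\ell)=0$ for some continuous linear functional $\ell$ on $W$.
* **(c)** $\inf_{w_0+W_0}\mathcal F<\inf_{w_0+H_0}\mathcal F$ for some $w_0\in C^\infty(\overline\Omega)$.

Regularity excludes each of these. Throughout,

$$\theta=\min\Big\{1,\frac{d-1}{p-1}\Big\}.$$

### 1.2 Previous results

**Variable exponents.** Log-Hölder exponents are regular [Z1]. Zhikov [Z2] weakened this: an exponent $P\ge p$ with modulus $\omega$ is regular if $\int_0 r^{d\omega(r)/p}\frac{dr}r=\infty$. This covers

$$\omega(r)=k\,\frac{\log\log(1/r)}{\log(1/r)}\tag{2}$$

for $k\le p/d$. (The constant in Zhikov's condition is quoted from memory and is not used in any proof.) In [BDS], gaps are constructed near every value $p>1$, with modulus $\log^{-s}(1/r)$, $s<1$. Balci and Surnachev [BS2, Theorem C] reached the modulus (2) with a sufficiently large $k$. Earlier continuous examples, near the value $p=d$, are due to Zhikov and Hästö [Z1, H].

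**Double phase.** By [BDS], which extends [Z1, ELM], a gap can occur with $a\in C^\alpha$ whenever $\alpha<\theta(q-p)$. Regularity for $\alpha\ge\theta(q-p)$ was proved by Bulíček, Gwiazda and Skrzeczkowski [BGS] for $p\le d$, and recently by Hästö and Ok [HO] for $p>d$. These two results concern $\alpha\le1$; see [BCDM, B] for larger $\alpha$. Thus the critical power is known, but these density theorems allow no unbounded factor beyond it.

**Weights.** Examples with a gap are given in [Z1, BDS]. In the positive direction, Zhikov's condition

$$\liminf_{n\to\infty}n^{-p}\|a\|_{L^n}\|1/a\|_{L^n}<\infty\tag{3}$$

gives density; see [Z3] for $p=2$ and [ZS, APS] in general.

There are also sufficient conditions involving Muckenhoupt classes [Z3, B, ADKO]. They are of a different nature and are not superseded here.

### 1.3 New results

A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\omega(2r)\le C\omega(r)$.

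**Theorem A (variable exponents).** *Let $1<p<\infty$ and let $\omega$ be a subadditive modulus. Consider exponents $P:\Omega\to[p,\infty)$ with $|P(x)-P(y)|\le\omega(|x-y|)$.*

*(i) If $\displaystyle\int_0^1r^{\theta\omega(r)/p}\,\frac{dr}r=\infty$, then $t^{P(x)}$ is regular for every such $P$.*

*(ii) If the integral is finite, then $t^{P(x)}$ has a gap for some such $P$ with $\min P=p$.*

For the modulus (2), all such exponents are therefore regular if and only if

$$k\le p\max\Big\{1,\frac{p-1}{d-1}\Big\}.$$

**Theorem B (double phase).** *Let $1<p<q<\infty$, let $\omega$ be a modulus, and put*

$$\alpha=\theta(q-p),\qquad \kappa=\begin{cases}q,&p<d,\\[2pt] \dfrac{p(q-1)}{p-1},&p\ge d.\end{cases}$$

*Consider measurable $a:\Omega\to[0,\infty)$ with $a(x)\le C\big(a(y)+\omega(|x-y|)\big)$ for some $C$.*

*(i) If $\displaystyle\int_0^1\Big(\frac{r^\alpha}{\omega(r)}\Big)^{1/\kappa}\frac{dr}r=\infty$, then $t^p+a(x)t^q$ is regular for every such $a$.*

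*(ii) Suppose the integral is finite. If $p=d$, suppose also that $\omega(r)/r^\alpha$ is nonincreasing near $0$. Then $t^p+a(x)t^q$ has a gap for some such $a$. If $\omega$ is subadditive, this $a$ satisfies $|a(x)-a(y)|\le\omega(|x-y|)$.*

For $\omega(r)=r^\alpha\log^\beta(1/r)$ near $0$, all such coefficients are therefore regular if and only if $\beta\le\kappa$. The theorems of [BGS, HO] correspond to $\beta=0$. Since $\kappa$ jumps at $p=d$, a dimensional threshold reappears on the logarithmic scale.

**Theorem C (weights).** *Let $1<p<\infty$, and let $(A_n^+)_{n\ge1}$ and $(A_n^-)_{n\ge1}$ be nondecreasing sequences in $[1,\infty)$. Consider weights $a>0$ such that $\|a^{\pm1}\|_{L^n(\Omega)}\le CA_n^\pm$ for some $C$ and all $n$.*

*(i) If $\sum_n(A_n^+A_n^-)^{-1/p}=\infty$, then $a(x)t^p$ is regular for every such $a$.*

*(ii) If the series converges, then $a(x)t^p$ has a gap for some such $a$.*

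If $A_n^+A_n^-\le Cn^p$ along a subsequence, the series diverges by monotonicity. So (i) contains (3). It also allows, for example, $A_n^+A_n^-\approx(n\log n)^p$.

Theorems A(i) and B(i) follow from a general criterion.

**Theorem D.** *Let $\varphi$ satisfy (1) and $\Lambda^{-1}\le\varphi(x,1)\le\Lambda$. Suppose there are numbers $\varepsilon_j\in(0,1]$ with $\sum_j\varepsilon_j=\infty$, a nonincreasing sequence $r_j>0$, and a constant $C$ such that for every $j\ge1$:*

* **(D1)** *$\varphi(x,\varepsilon_j2^j)\le C\varphi(y,2^j)$ whenever $x,y\in\Omega$ and $|x-y|\le r_j$;*
* **(D2)** *$r_j\ge2^{-j}$, or $\varepsilon_j\le2^{j(p-1)}r_j^{d-1}$.*

*Then $\varphi$ is regular.*

The balance conditions of [BGS, HO] correspond to $\varepsilon_j\equiv1$. Theorem D also settles the borderline double phase model.

**Corollary E.** *Let $p>1$, $\beta_0\ge0$, and let $\Phi(t)\approx t^p\log^{-\beta_1}(e+t)$ and $\Psi(t)\approx t^p\log^{\beta_2}(e+t)$ be Orlicz functions. Let $a\ge0$ be measurable with $|a(x)-a(y)|\le C\log^{-\beta_0}(e+1/|x-y|)$. If $\beta_1+\beta_2\le p+\beta_0$, then $\Phi(t)+a(x)\Psi(t)$ is regular.*

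This is sharp, since gaps exist when $\beta_1+\beta_2>p+\beta_0$ [BS2, Theorem B]. For general $a$, the density result of [BS1] requires $\beta_1+\beta_2\le\beta_0$.

To our knowledge, parts (i) of Theorems A–C, Theorem D and Corollary E are new. For particular moduli, parts (ii) overlap with the known examples. Their new content is that a gap occurs as soon as the condition in (i) fails. The one case we leave undecided is $p=d$ in Theorem B(ii) without the monotonicity assumption.

**Methods and credit.** For density we use Lipschitz truncation [AF], a known tool for this problem. We combine it with the removal of a small set of values from the range of a function. This is the "flattening" of [HO], who credit Giacomini and Trebeschi; we apply it to the truncations instead of the function itself. We then average over all truncation levels with weights $\varepsilon_j$, much as in a logarithmic cut-off.

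The examples use the separating vector fields of Zhikov and [BDS] and, as in [BS2], finely tuned Cantor sets. We allow horizontal and vertical splitting in the same set, which gives a single construction for all $p$.

Constants in $\lesssim$ and $\approx$ never depend on running indices or on points. We write $\langle w\rangle_E$ for the mean of $w$ over $E$, and $\mathcal M$ for the uncentred maximal operator.

## 2. Averaging Lipschitz truncations

We treat two cases together.

* In the *free case*, $u\in W$ and $D=\Omega$.
* In the *Dirichlet case*, $u\in W_0$ is extended by zero and $D=\mathbb R^d$.

Call a function *admissible* if it is Lipschitz on $\mathbb R^d$ and, in the Dirichlet case, vanishes outside $\Omega$.

An admissible $w$ is a limit in $W$ of functions in $C^\infty(\overline\Omega)$, respectively $C_c^\infty(\Omega)$. To see this, mollify $w$, in the Dirichlet case after replacing it by $(|w|-\eta)_+\operatorname{sgn}w$ with $\eta\downarrow0$. At each step the gradients converge boundedly almost everywhere.

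Also, $\max\{-k,\min\{u,k\}\}\to u$ in $W$ as $k\to\infty$. So **to prove regularity it suffices to approximate each bounded $u$ by admissible functions**. Multiplying by a constant, we may take $\|u\|_\infty$ as small as we wish.

Let $f=|\nabla u|\mathbf 1_\Omega$, $R=2\operatorname{diam}\Omega$ and $D(x,r)=D\cap B(x,r)$. For $x\in\Omega$ and $0<r\le R$ put

$$o(x,r)=\frac1r\big\langle|u-\langle u\rangle_{D(x,r)}|\big\rangle_{D(x,r)}.$$

Since $\Omega$ is Lipschitz, $|D(x,r)|\approx r^d$, and the Poincaré inequality holds with a fixed dilation of the ball. Hence there are $\sigma,C_0\ge1$, depending only on $\Omega$, such that

$$o(x,r)\le C_0\langle f\rangle_{B(x,\sigma r)},\qquad o(x,r)\le\frac{2\|u\|_\infty}r.\tag{4}$$

Define the open set

$$E(\lambda)=\{x\in\Omega:\ o(x,r)>\lambda\text{ for some }r\le R\}\subset\{\mathcal Mf>\lambda/C_0\}.$$

**Lemma 1.** *For each $\lambda>0$ there is an admissible $u_\lambda$ with $\operatorname{Lip}u_\lambda\le C(\Omega)\lambda$, $|u_\lambda|\le\|u\|_\infty$, and $u_\lambda=u$ almost everywhere in $\Omega\setminus E(\lambda)$.*

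*Proof.* Let $x\in\Omega\setminus E(\lambda)$ be a Lebesgue point of $u$. Summing over dyadic radii gives

$$|u(x)-\langle u\rangle_{D(x,r)}|\lesssim\lambda r\qquad(r\le R).$$

If $y$ is another such point and $r=|x-y|$, then $D(y,r)\subset D(x,2r)$. The means over these two sets differ by at most $C\lambda r$, so $|u(x)-u(y)|\lesssim\lambda|x-y|$.

In the Dirichlet case take $r=2\operatorname{dist}(x,\partial\Omega)$. Then $u$ vanishes on a fixed proportion of $B(x,r)$, so $|\langle u\rangle_{B(x,r)}|\lesssim r\,o(x,r)\le\lambda r$. Hence $|u(x)|\lesssim\lambda\operatorname{dist}(x,\partial\Omega)$.

Thus $u$ is $C\lambda$-Lipschitz on the set of these points, together with $\mathbb R^d\setminus\Omega$ in the Dirichlet case. Extend it by McShane's theorem and truncate at $\pm\|u\|_\infty$. ∎

**Lemma 2 (averaging).** *Let $u$ be bounded. Let $\lambda_j,\varepsilon_j>0$ with $\sum_j\varepsilon_j=\infty$. Suppose that $E_j=E(\lambda_j)$ is covered by a measurable set $F_j\subset\Omega$ together with a finite family $\mathcal B_j$ of balls, and that*

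1. *$\sum_j\varepsilon_j|E_j|<\infty$;*
2. *$\sum_j\varepsilon_j\lambda_j\sum_{B\in\mathcal B_j}\operatorname{rad}B<\infty$;*
3. *$g=\sum_j\varepsilon_j\lambda_j\mathbf 1_{F_j}$ is finite almost everywhere and $\int_\Omega\varphi(x,g)\,dx<\infty$.*

*Then $u$ is a limit in $W$ of admissible functions.*

*Proof.* The set $T_j=\bigcup_{B\in\mathcal B_j}u_{\lambda_j}(\overline B)$ is a finite union of compact intervals. By hypothesis 2, $\sum_j\varepsilon_j|T_j|<\infty$. Put

$$h_j(t)=\int_0^t\mathbf 1_{\mathbb R\setminus T_j}(s)\,ds,\qquad v_j=h_j\circ u_{\lambda_j}.$$

The function $v_j$ is admissible, $C\lambda_j$-Lipschitz, and constant on each ball of $\mathcal B_j$. Almost everywhere in $\Omega\setminus E_j$ we have $\nabla v_j=\mathbf 1_{\{u\notin T_j\}}\nabla u$. Let $\chi_j$ be the indicator of $E_j\cup u^{-1}(T_j)$. Then

$$|\nabla v_j-\nabla u|\le\chi_j|\nabla u|+C\lambda_j\mathbf 1_{F_j}\quad\text{a.e.},\qquad\|v_j-u\|_1\le|\Omega||T_j|+2\|u\|_\infty|E_j|.$$

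Set $Z_n=\sum_{j\le n}\varepsilon_j$ and $w_n=Z_n^{-1}\sum_{j\le n}\varepsilon_jv_j$. Then $w_n$ is admissible and $\|w_n-u\|_1\le C/Z_n\to0$. With $\chi=\sum_j\varepsilon_j\chi_j$,

$$|\nabla w_n-\nabla u|\le\min\{1,\chi/Z_n\}\,|\nabla u|+Cg/Z_n.\tag{5}$$

By hypothesis 1, $\sum_j\varepsilon_j\mathbf 1_{E_j}<\infty$ almost everywhere. Also $\sum_j\varepsilon_j\mathbf 1_{T_j}<\infty$ outside a Borel null set $N\subset\mathbb R$. The gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set [LL, Theorem 6.19]. Hence $\chi<\infty$ almost everywhere on $\{\nabla u\ne0\}$.

The right side of (5) therefore tends to $0$ almost everywhere, and it is bounded by $|\nabla u|+C'g$. By (1), hypothesis 3 and dominated convergence, $\mathcal F(w_n-u)\to0$. ∎

## 3. Proofs of the density results

### Proof of Theorem D

Assume $\|u\|_\infty\le1/(2\sigma)$. We apply Lemma 2 with $\lambda_j=2^j$ and

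$$F_j=\{x\in\Omega:\ o(x,r)>2^j\text{ for some }r\le\min\{R,r_j/\sigma\}\}\subset E_j.$$

By (1), $f\in L^p$. So the sets $O_j=\{\mathcal Mf>2^j/C_0\}\supset E_j$ satisfy

$$\sum_j2^{jp}|O_j|<\infty.\tag{6}$$

This gives hypothesis 1.

*Hypothesis 2.* If $x\in E_j\setminus F_j$, then $o(x,r)>2^j$ for some $r\le R$ with $\sigma r>r_j$. The second bound in (4) gives $2^j<1/(\sigma r)<1/r_j$. Thus, if $r_j\ge2^{-j}$, then $E_j=F_j$ and we take $\mathcal B_j=\emptyset$.

Otherwise, the first bound in (4) gives $B(x,\sigma r)\subset O_j$. By Vitali's lemma there are disjoint balls $B_i$ of this kind such that the balls $5B_i$ cover $E_j\setminus F_j$. There are finitely many, because their radii exceed $r_j$. Take $\mathcal B_j=\{5B_i\}$. By (D2),

$$\varepsilon_j2^j\sum_i\operatorname{rad}B_i\lesssim\varepsilon_j2^jr_j^{1-d}\sum_i|B_i|\le2^{jp}|O_j|.$$

This is summable by (6).

*Hypothesis 3.* By (6), almost every $x$ lies in only finitely many $F_j$. Fix such an $x$ with $g(x)>0$, and let $J$ be the largest index with $x\in F_J$. By (4) there is a ball $B$ centred at $x$, of radius at most $r_J$, with $\langle f\rangle_B>2^J/C_0$.

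Choose $j\le J$ maximizing $2^{(J-j)p/q}\varepsilon_j2^j$. Summing a geometric series gives $g(x)\lesssim2^{(J-j)p/q}\varepsilon_j2^j$. Since $r_J\le r_j$, conditions (1) and (D1) give, for all $y\in B\cap\Omega$,

$$\varphi(x,g(x))\lesssim2^{(J-j)p}\varphi(x,\varepsilon_j2^j)\lesssim2^{(J-j)p}\varphi(y,2^j)\lesssim\varphi(y,2^J).\tag{7}$$

Let $h=\varphi(\cdot,f)^{1/p}\mathbf 1_\Omega\in L^p$ and $B'=\{y\in B:f(y)>2^J/(2C_0)\}$. For $y\in B'$, (1) and (7) give

$$h(y)\gtrsim2^{-J}f(y)\,\varphi(y,2^J)^{1/p}\gtrsim2^{-J}f(y)\,\varphi(x,g(x))^{1/p}.$$

Since $\langle f\mathbf 1_{B'}\rangle_B\ge2^J/(2C_0)$, averaging over $B$ yields $\varphi(x,g(x))\lesssim(\mathcal Mh(x))^p$. The right side is integrable. ∎

### Proof of Theorem A(i)

Condition (1) holds with $q=\sup P<\infty$. Take $r_j=2^{-j/\theta}$ and $\varepsilon_j=2^{-j\omega(r_j)/p}$. If $p\le d$, then $r_j=2^{-j}$. If $p>d$, then $2^{j(p-1)}r_j^{d-1}=1$. So (D2) holds.

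For $|x-y|\le r_j$,

$$(\varepsilon_j2^j)^{P(x)}\le\varepsilon_j^p\,2^{jP(x)}=2^{j(P(x)-\omega(r_j))}\le2^{jP(y)},$$

which is (D1). Finally, for $r_j\le r\le r_{j-1}$,

$$r^{\theta\omega(r)/p}\le r_{j-1}^{\theta\omega(r_j)/p}\le2^{\omega(1)/p}\varepsilon_j.$$

So divergence of the integral implies $\sum_j\varepsilon_j=\infty$. ∎

### Proof of Theorem B(i)

The hypothesis on $a$ implies that $a$ is bounded. It also implies (D1), provided that $\varepsilon_j\le1$ and

$$\omega(r_j)\,\varepsilon_j^q\,2^{j(q-p)}\le1.\tag{8}$$

Write $\eta(r)=(r^\alpha/\omega(r))^{1/\kappa}$.

If $p<d$, take $r_j=2^{-j}$ and $\varepsilon_j=\min\{1,\eta(r_j)\}$. Then (8) and (D2) hold, and $\sum_j\varepsilon_j=\infty$.

If $p\ge d$, define $r_j\downarrow0$ and $\varepsilon_j$ by

$$\omega(r_j)\,r_j^{(d-1)q}=2^{-jp(q-1)},\qquad\varepsilon_j=\min\{1,\,2^{j(p-1)}r_j^{d-1}\}.$$

Then (8) and (D2) hold by substitution. Since $\alpha=(d-1)(\kappa-q)$, for $r_{j+1}\le r\le r_j$ we have

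$$\eta(r)=r^{d-1}\big(\omega(r)r^{(d-1)q}\big)^{-1/\kappa}\le2^{(j+1)(p-1)}r^{d-1}.$$

Hence $\int_{r_{j+1}}^{r_j}\eta(r)\frac{dr}r\lesssim2^{j(p-1)}r_j^{d-1}$, and again $\sum_j\varepsilon_j=\infty$. ∎

### Proof of Corollary E

Condition (1) holds with exponents slightly below and above $p$. Take $r_j=2^{-j}$ and $\varepsilon_j=1/j$. For $|x-y|\le r_j$,

$$\varphi(x,2^j/j)\le\varphi(y,2^j)+Cj^{-\beta_0}\Psi(2^j/j).$$

The last term is comparable to $2^{jp}j^{\beta_2-p-\beta_0}\le2^{jp}j^{-\beta_1}\approx\Phi(2^j)$. So Theorem D applies. ∎

### Proof of Theorem C(i)

Fix $1<s<p$. Hölder's inequality gives $\mathcal Mf\le G_1G_2$, where

$$G_1=\big(\mathcal M(a^{s/p}f^s)\big)^{1/s}\in L^p(\mathbb R^d),\qquad G_2=\big(\mathcal M(a^{-s'/p}\mathbf 1_\Omega)\big)^{1/s'}.$$

We use only indices $j\ge\max\{2,2s'/p\}$. The norms of $\mathcal M$ on $L^m$, $m\ge2$, are uniformly bounded, so $\|G_2\|_{jp}\le C_1(A_j^-)^{1/p}$. By Chebyshev's inequality,

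$$|\{G_2>2C_1(A_j^-)^{1/p}\}|\le2^{-j}.$$

Let $t_j=1+G_1^*(2^{-j})$, where $G_1^*$ is the decreasing rearrangement. Then $|\{G_1>t_j\}|\le2^{-j}$ and $\sum_jt_j^p2^{-j}<\infty$. Apply Lemma 2 with

$$\lambda_j=2C_0C_1t_j(A_j^-)^{1/p},\qquad\varepsilon_j=(A_j^+A_j^-)^{-1/p},\qquad F_j=E_j,\qquad\mathcal B_j=\emptyset.$$

Since $|E_j|\le2^{1-j}$, only hypothesis 3 needs proof.

For almost every $x$ with $g(x)>0$ there is a largest index $J$ with $x\in E_J$. Then $g(x)\lesssim\sum_{j\le J}t_j(A_j^+)^{-1/p}$. Hölder's inequality for this sum gives

$$g^p\lesssim\sum_j\sum_{k\ge j}2^{(k-j)/4}\,\frac{t_j^p}{A_j^+}\,\mathbf 1_{E_k}\quad\text{a.e.}$$

For $k\ge j\ge2$,

$$\int_{E_k}a\le\|a\|_j\,|E_k|^{1-1/j}\lesssim A_j^+\,2^{-j}\,2^{-(k-j)/2}.$$

Therefore $\int_\Omega ag^p\lesssim\sum_jt_j^p2^{-j}<\infty$. ∎

## 4. A series–parallel fractal

Fix $p>1$ and put $\mu=(d-p)_+<d-1$ and $\nu=1-\theta<1$. Note that $d-\mu-\nu=\theta p$.

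Fix $\rho<\frac12$ so close to $\frac12$ that $\rho^{-\mu}<2^{d-1}$ and $\rho^{-\nu}<2$. Then fix $\Gamma>1$ so close to $1$ that

$$\Gamma\rho^{-\mu}\le2^{d-1},\qquad\Gamma\rho^{-\nu}\le2,\qquad\Gamma\le\rho^{-\mu}\ \text{ if }p<d,\qquad\Gamma\le\rho^{-\nu}\ \text{ if }p>d.$$

Call a pair of positive sequences $(X_j,Y_j)_{j\ge0}$ *tame* if, for all large $j$:

* $X_{j+1}/X_j$ and $Y_{j+1}/Y_j$ lie in $[1/\Gamma,\Gamma]$;
* $X_{j+1}\ge X_j$ if $p\ge d$, and $Y_{j+1}\ge Y_j$ if $p\le d$.

For such a pair put

$$\lambda_j=\rho^{-\theta j}/Y_j,\qquad V_j=\rho^{\theta pj}X_jY_j,\qquad\text{so that}\quad V_j\lambda_j^p=X_jY_j^{1-p}.\tag{9}$$

These will be the size of the gradient and the volume in generation $j$.

**Proposition 3.** *There is $c_0=c_0(\Omega,\rho)\in(0,1]$ such that for every tame pair there exist*

* *compact sets $\Omega\supset S_{-1}\supset S_0\supset\cdots$, a closed set $K$ meeting $\Omega$, and balls $B^\pm\subset S_{-1}$,*
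* *open sets $G_j\subset S_{j-1}\setminus S_{j+2}$ and vector fields $b_j$, for $j\ge0$,*
* *functions $u_0\in C^\infty(\mathbb R^d)$ and $u\in u_0+W_0^{1,1}(\Omega)$,*

*with the following properties.*

**(P1)** *$|S_j|+|G_j|\lesssim V_j\lesssim(2\rho)^{dj}$ and $\operatorname{dist}(G_j,K)\ge c_0\rho^j$.*

**(P2)** *$u=u_0$ outside $S_0$, $u=\pm1$ on $B^\pm$, $\nabla u=0$ outside $K$, and $|\nabla u|\lesssim\lambda_j$ on $S_j\setminus S_{j+1}$.*

**(P3)** *$|b_j|\lesssim(\lambda_jV_j)^{-1}\mathbf 1_{G_j}$. The field $b=\sum_jb_j$ is integrable, and*
$$\int_\Omega b\cdot\nabla w=\langle w\rangle_{B^+}-\langle w\rangle_{B^-}\qquad\text{for all }w\in C^\infty(\Omega).$$

**(P4)** *There is a bounded field $b_*$, vanishing on $K$, such that $\int_\Omega(b+b_*)\cdot\nabla w=2$ for all $w\in u_0+C_c^\infty(\Omega)$.*

*Proof.* **Step 1: four patterns.** Let $Q=[-1,1]^d$ and $\mathbf e=(0,\dots,0,1)$. The *poles* of a cube $z+rQ$ are the points $z\pm r\mathbf e$. Fix a smooth function $\psi$, depending only on $x_d$, with $\psi=\pm1$ for $\pm x_d\ge\frac12$.

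A *pattern* is a pair $(m,n)\in\{1,2^{d-1}\}\times\{1,2\}$. Its *children* are the cubes $c+\rho Q$, $c=(\bar c,c_d)$, where

* $\bar c=0$ if $m=1$, and $\bar c\in\{\pm\frac12\}^{d-1}$ if $m=2^{d-1}$;
* $c_d=0$ if $n=1$, and $c_d\in\{\pm\frac12\}$ if $n=2$.

The children are disjoint and lie in the interior of $Q$. They form $m$ vertical columns of $n$ cubes each. For each column draw the following segments, called *wires*, and assign a value to each:

* from $-\mathbf e$ to the lower pole of the lowest cube, with value $-1$;
* from the upper pole of the highest cube to $\mathbf e$, with value $1$;
* if $n=2$, between the two facing poles, with value $0$.

Wires with different values are disjoint. A wire meets $\partial Q$ and the children only at its endpoints.

There is $U\in C^\infty(\mathbb R^d)$ such that

$$U=\begin{cases}\psi&\text{near }\mathbb R^d\setminus\operatorname{int}Q,\\ c_d+\frac1n\psi\big(\frac{x-c}\rho\big)&\text{near the child }c+\rho Q,\\ \text{the assigned value}&\text{near each wire.}\end{cases}\tag{10}$$

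Indeed, sets carrying different prescriptions meet only at poles, and near each pole the prescriptions agree. So they define a smooth function on a neighbourhood of the union of these sets, which we extend using a cut-off.

Fix $\delta\in(0,\frac14)$ such that, for all four patterns, (10) holds on $2\delta$-neighbourhoods, and the children are at distance more than $2\delta$ from each other and from $\partial Q$.

**Step 2: choice of patterns.** Making $X_j$ and $Y_j$ constant up to some index changes only implicit constants. So assume that the tameness conditions hold for all $j$. The successive ratios of $\rho^{-\mu j}X_j/X_0$ then lie in $[1,2^{d-1}]$, and those of $\rho^{-\nu j}Y_j/Y_0$ lie in $[1,2]$.

Round the first sequence down to integer powers of $2^{d-1}$, and the second to integer powers of $2$. Call the results $M_j$ and $N_j$. Then $M_0=N_0=1$, and $(M_{j+1}/M_j,\,N_{j+1}/N_j)$ is a pattern. Let $U_j$ be its function (10).

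After a translation, choose $r_0\le1$ with $S_{-1}:=2r_0Q\subset\Omega$, and put $r_j=r_0\rho^j$. Generation $0$ is the cube $r_0Q$. Insert a scaled copy of the $j$-th pattern into every cube of generation $j$. This produces the wires of generation $j$ and the cubes of generation $j+1$.

Let $S_j$ be the union of the $M_jN_j$ cubes of generation $j$. Let $G_j$ be the open $\delta r_{j+1}$-neighbourhood of the wires of generation $j$. By (9),

$$M_jN_jr_j^d\approx V_j,\qquad(N_jr_j)^{-1}\approx\lambda_j,\qquad M_jr_j^{d-1}\approx\lambda_jV_j.$$

Since $M_j\le2^{(d-1)j}$ and $N_j\le2^j$, the volume bounds in (P1) follow.

**Step 3: the function.** Put $u_0(x)=\psi(x/r_0)$ and

$$u_{j+1}(x)=u_j(x)+\frac1{N_j}\sum_z(U_j-\psi)\Big(\frac{x-z}{r_j}\Big),$$

where $z$ runs over the centres of the cubes of generation $j$. By induction and (10), on the $2\delta r_j$-neighbourhood of such a cube,

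$$u_j=\text{const}+\frac1{N_j}\psi\Big(\frac{x-z}{r_j}\Big),\qquad u_{j+1}=\text{const}+\frac1{N_j}U_j\Big(\frac{x-z}{r_j}\Big).\tag{11}$$

The difference $u_{j+1}-u_j$ is supported in $S_j$, and

$$\|\nabla(u_{j+1}-u_j)\|_1\lesssim M_jr_j^{d-1}\lesssim(2\rho)^{(d-1)j}.$$

So $u_j$ converges to some $u\in u_0+W_0^{1,1}(\Omega)$, which we regard as equal to $u_0$ outside $\Omega$. Outside $S_{j+1}$ we have $u=u_{j+1}$. Hence (11) gives the gradient bound in (P2).

Let $K$ be the support of $\nabla u$ in $\mathbb R^d$, and put $B^\pm=B(\pm r_0\mathbf e,\delta r_1)$. We have $u=\pm1$ on $\{\pm x_d>(1-2\delta)r_0\}$, which contains $B^\pm$. This completes (P2). Since $u$ is not constant in $\Omega$, the set $K$ meets $\Omega$.

Both $S_{j+2}$ and the support of $u-u_{j+1}$ lie in $S_{j+1}$, at distance at least $2\delta r_{j+1}$ from its boundary. The wires of generation $j$ avoid the interior of $S_{j+1}$. So their open $2\delta r_{j+1}$-neighbourhood misses $S_{j+2}$. On this neighbourhood $u=u_{j+1}$, which is locally constant by (10) and (11).

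Thus $G_j\cap S_{j+2}=\emptyset$ and $\operatorname{dist}(G_j,K)\ge\delta r_{j+1}$. This gives (P1) with $c_0=\delta r_0\rho$. The inclusion $G_j\subset S_{j-1}$ follows from the choice of $\delta$.

**Step 4: the vector field.** Given balls $B(z_0,s_0)$ and $B(z_1,s_1)$, interpolate their centres and radii linearly to obtain $B_t=B(z_t,s_t)$. Differentiating $\langle w\rangle_{B_t}$ in $t$ gives

$$\langle w\rangle_{B_1}-\langle w\rangle_{B_0}=\int\xi\cdot\nabla w,\qquad\xi(x)=\int_0^1\frac{\mathbf 1_{B_t}(x)}{|B_t|}\Big(z_1-z_0+(s_1-s_0)\frac{x-z_t}{s_t}\Big)dt.\tag{12}$$

Centre a ball of radius $\delta r_{j+1}$ at each pole of each cube of generation $j$. For a wire of generation $j$, apply (12) from the ball at its lower end to the ball at its upper end. The resulting field satisfies $|\xi|\lesssim r_j^{1-d}$ and vanishes outside the $\delta r_{j+1}$-neighbourhood of that wire.

Let $b_j$ be the sum of these fields over all wires of generation $j$, divided by $M_{j+1}$. The neighbourhoods have bounded overlap, so

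$$|b_j|\lesssim M_j^{-1}r_j^{1-d}\mathbf 1_{G_j},\qquad\|b_j\|_1\lesssim N_jr_j\lesssim(2\rho)^j.$$

Let $w\in C^\infty(\Omega)$. For a cube $Q'$, let $\Delta(Q')$ be the mean of $w$ over its upper ball minus the mean over its lower ball. Let $D_j=M_j^{-1}\sum\Delta(Q')$, the sum running over generation $j$. Telescope along each column, sum over all columns, and divide by $M_{j+1}$. This gives

$$D_j-D_{j+1}=\int b_j\cdot\nabla w.$$

Moreover $|D_j|\le2N_jr_j\sup_{S_{-1}}|\nabla w|\to0$. Summing over $j$ proves (P3).

Finally, translate $B^+$ upwards and $B^-$ downwards until they lie outside $\overline\Omega$. Let $b_*$ be the sum of the two upward fields (12) joining $B^\pm$ to these translates. It is supported in $\{|x_d|\ge(1-\delta)r_0\}$. This set misses $K$, and $\nabla u_0=0$ on it. Every $w\in u_0+C_c^\infty(\Omega)$ equals $\pm1$ on the translated balls, so (P4) follows. ∎

The next lemma is the counterpart of Theorem D. Let $\varphi^*(x,\beta)=\sup_{t\ge0}(\beta t-\varphi(x,t))$.

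**Lemma 4.** *In the setting of Proposition 3, let $\varphi$ be an integrand that is convex in $t$, with $\varphi^*(\cdot,\beta)\in L^1(\Omega)$ for every $\beta$. Suppose there are $\varepsilon_j>0$ with $\sum_j\varepsilon_j<\infty$ and*

$$\varphi(x,\lambda_j)\lesssim\frac{\varepsilon_j}{V_j}\ \text{ on }K\cap(S_j\setminus S_{j+1}),\qquad\varphi(x,\varepsilon_j\lambda_j)\gtrsim\frac{\varepsilon_j}{V_j}\ \text{ on }G_j.\tag{13}$$

*Then $u\in W$, and (a) and (b) hold.*

*Suppose further that $\varphi_\tau\ge\varphi$, $\tau\ge1$, are convex integrands that equal $\varphi$ for $x\in K$, and that $\varphi_\tau(x,t)\to\infty$ as $\tau\to\infty$ whenever $x\notin K$ and $t>0$. Then, for large $\tau$, their energies satisfy*

$$\mathcal F_\tau(u)<\inf_{u_0+C_c^\infty(\Omega)}\mathcal F_\tau.\tag{14}$$

*Proof.* By (P1), (P2) and (13), $\mathcal F(u)\lesssim1+\sum_j\varepsilon_j<\infty$.

For a convex integrand and $t_0>0$,

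$$\beta t_0\le\varphi(x,t_0)\quad\Longrightarrow\quad\varphi^*(x,\beta)\le\beta t_0,\tag{15}$$

because then $\beta t\le\varphi(x,t)$ for all $t\ge t_0$.

Fix $L>0$, and let $t_0=s\varepsilon_j\lambda_j$ with $s\ge1$. On $G_j$, (1), (13) and (P3) give

$$\varphi(x,t_0)\gtrsim s^p\varepsilon_j/V_j,\qquad L|b_j|t_0\lesssim Ls\,\varepsilon_j/V_j.$$

For $s=s(L)$ large, (15) yields $\varphi^*(x,L|b_j|)\le C_L\varepsilon_j/V_j$ on $G_j$. Each point lies in at most three of the sets $G_j$. Hence

$$\int_\Omega\varphi^*\big(x,L(|b|+|b_*|)\big)\,dx<\infty\qquad\text{for every }L>0.\tag{16}$$

By (16) and Young's inequality, the functional

$$\ell(w)=\int_\Omega b\cdot\nabla w-\langle w\rangle_{B^+}+\langle w\rangle_{B^-}$$

is continuous on $W$. By (P3) it vanishes on $H$. Since $b\cdot\nabla u=0$ almost everywhere, the function $u^\circ=u-u_0\in W_0$ has $\ell(u^\circ)=\ell(u)=-2$. This proves (a). For small $t>0$ we have $(\mathcal F+\ell)(tu^\circ)\le Ct^p-2t<0$, which proves (b).

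For (14), note that $\mathcal F_\tau(u)=\mathcal F(u)$, and fix $L$ with $2L>\mathcal F(u)$. By (P4), every $w\in u_0+C_c^\infty(\Omega)$ satisfies

$$\mathcal F_\tau(w)\ge2L-\int_\Omega\varphi_\tau^*(x,L|b+b_*|)\,dx.$$

The last integrand vanishes on $K$. Off $K$ it tends to $0$ as $\tau\to\infty$, by (15) applied to $\varphi_\tau$ with arbitrarily small $t_0$. Since $\varphi_\tau^*\le\varphi^*$, (16) and dominated convergence give (14). ∎

## 5. Proofs of the gap results

Fix $\gamma>1$ with $\gamma^2\le\Gamma$ and $\gamma^{1/(p-1)}\le\Gamma$. For a positive summable sequence $(\eta_j)_{j\ge0}$, define its *envelope*

$$\varepsilon_j=\sup_{i\ge0}\gamma^{-|i-j|}\eta_i.$$

The envelope is summable, satisfies $\varepsilon_j\ge\eta_j$, and has successive ratios in $[1/\gamma,\gamma]$. If $\eta$ is nonincreasing, so is $\varepsilon$, because then $\varepsilon_{j+1}=\max\{\varepsilon_j/\gamma,\eta_{j+1}\}$.

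In the first two proofs we arrange that $V_j\lambda_j^p=\varepsilon_j$ and that $\varphi(x,t)=t^p$ on $K$. Then (13) reduces to

$$\varphi(x,\varepsilon_j\lambda_j)\gtrsim\lambda_j^p\quad\text{on }G_j.\tag{17}$$

In both proofs, $\varphi_\tau(x,t)=\tau^{-p}\varphi(x,\tau t)$ satisfies the hypotheses of Lemma 4. So (14) gives (c) with $w_0=\tau u_0$. It therefore suffices to verify (17).

### Proof of Theorem B(ii)

The sequence $\eta_j=(\rho^{\alpha j}/\omega(\rho^j))^{1/\kappa}$ is summable. If $p=d$, it is eventually nonincreasing, and we enlarge finitely many terms to make it nonincreasing. Let $\varepsilon_j$ be its envelope, and put

$$(X_j,Y_j)=\begin{cases}(\varepsilon_j,\,1),&p<d,\\ (1,\,\varepsilon_j^{-1/(p-1)}),&p\ge d.\end{cases}$$

This pair is tame, and $V_j\lambda_j^p=\varepsilon_j$ by (9). Define

$$a(x)=\omega(\operatorname{dist}(x,K)).$$

Doubling of $\omega$ gives $a(x)\le C(a(y)+\omega(|x-y|))$. If $\omega$ is subadditive, then $|a(x)-a(y)|\le\omega(|x-y|)$.

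On $G_j$ we have $a\gtrsim\omega(\rho^j)$ by (P1). Since $\kappa=q+\frac{q-p}{p-1}$ when $p\ge d$, in both cases

$$\lambda_j^{-p}\varphi(x,\varepsilon_j\lambda_j)\gtrsim\omega(\rho^j)\,\varepsilon_j^q\lambda_j^{q-p}=\omega(\rho^j)\rho^{-\alpha j}\varepsilon_j^\kappa\ge1.$$

This is (17). ∎

### Proof of Theorem A(ii)

Define $s_*>0$ by $\rho^{-s_*}=\gamma$, and put

$$s_j=\min\{\omega(c_0\rho^j),\,s_*(j+1)^{-1/2}\},\qquad\Sigma_j=\sum_{i<j}s_i,\qquad\eta_j=\rho^{\theta js_j/p}.$$

The sequence $s_j$ is nonincreasing, $\Sigma_j\le2s_*\sqrt j$, and $s_j\Sigma_j\le2s_*^2$.

For $c_0\rho^{j+1}\le r\le c_0\rho^j$ we have

$$r^{\theta\omega(r)/p}\ge(c_0\rho)^{\omega(1)}\rho^{\theta j\omega(c_0\rho^j)/p}.$$

Since the integral in Theorem A is finite, $\eta_j$ is the maximum of two summable sequences. Let $\varepsilon_j$ be its envelope.

From $(j+1)s_{j+1}-js_j\le s_j$ we get $\eta_{j+1}\ge\rho^{s_j}\eta_j\ge\eta_j/\gamma$. Consequently

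$$\varepsilon_j=\max\{\eta_j,\,\varepsilon_{j+1}/\gamma\}\le\rho^{-s_j}\varepsilon_{j+1}.$$

It follows that

$$X_j=\varepsilon_j\rho^{-\Sigma_j},\qquad Y_j=\rho^{-\Sigma_j/(p-1)}$$

are nondecreasing, with successive ratios at most $\Gamma$. So they form a tame pair, and $V_j\lambda_j^p=\varepsilon_j$. Define

$$P(x)=p+\omega(\operatorname{dist}(x,K)).$$

This exponent has modulus $\omega$ and minimum $p$. By (P1), $P\ge p+s_j$ on $G_j$.

Since $X_j\ge X_0\ge1$, we have $\varepsilon_j\ge\rho^{\Sigma_j}$. Hence

$$\varepsilon_j\lambda_j\ge\rho^{-\theta j+p'\Sigma_j},$$

which is at least $1$ for large $j$. For these $j$ and $x\in G_j$,

$$(\varepsilon_j\lambda_j)^{P(x)}\ge\lambda_j^p\,\eta_j^p\,(\varepsilon_j\lambda_j)^{s_j}\ge\lambda_j^p\,\rho^{p's_j\Sigma_j}\gtrsim\lambda_j^p.$$

The finitely many remaining indices affect only the constant. This is (17). ∎

### Proof of Theorem C(ii)

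For $j\ge1$ put

$$a_j^\pm=\min_{1\le n\le j}A_n^\pm(j/n)^{2p},$$

and let $a_0^\pm=a_1^\pm$. Then $a_{j+1}^\pm=\min\{A_{j+1}^\pm,(1+1/j)^{2p}a_j^\pm\}$. So these sequences are nondecreasing, are at least $1$, and have successive ratios tending to $1$. Moreover

$$a_j^\pm\le A_n^\pm\max\{1,j/n\}^{2p}\qquad(j\ge0,\ n\ge1).\tag{18}$$

Let $\varepsilon_j=(a_j^+a_j^-)^{-1/p}$ and $\eta_n=(A_n^+A_n^-)^{-1/p}$. For $j\ge1$, let $k\le j$ be the smaller of two indices attaining the minima that define $a_j^+$ and $a_j^-$. Since $\eta$ is nonincreasing,

$$\varepsilon_j\le\frac{k^2\eta_k}{j^2}\le\frac2{j^2}\sum_{i\le j}i\,\eta_i.$$

Hence $\sum_{j\ge1}\varepsilon_j\le4\sum_i\eta_i<\infty$.

The pair $X_j=(a_j^-)^{1/p'}$, $Y_j=(a_j^+)^{1/(p(p-1))}$ is tame, and (9) gives $\varepsilon_j/V_j=\lambda_j^p/a_j^-$. Define

$$a=\begin{cases}1/a_j^-&\text{on }(S_j\setminus S_{j+1})\cap K,\quad j\ge0,\\ a_j^+&\text{on }(S_j\setminus S_{j+1})\setminus K,\quad j\ge0,\\ 1&\text{elsewhere.}\end{cases}$$

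By (P1), $|S_j|\lesssim e^{-2cj}$ for some $c>0$. By (18), $a_j^\pm\le CA_n^\pm e^{cj/n}$. Therefore

$$\int_\Omega a^{\pm n}\le|\Omega|+\sum_j(a_j^\pm)^n|S_j|\le(C'A_n^\pm)^n,$$

so $a$ belongs to the required class.

The first condition in (13) holds with equality. On $G_j\subset S_{j-1}\setminus(S_{j+2}\cup K)$ we have $a\gtrsim a_j^+$. Thus $a\,(\varepsilon_j\lambda_j)^p\gtrsim\lambda_j^p/a_j^-$, which is the second condition.

Finally, let $a_\tau=a$ on $K$ and $a_\tau=\tau a$ off $K$. Each $a_\tau$ belongs to the same class and satisfies (13), so (a) and (b) hold for it. For large $\tau$, (14) with $\varphi_\tau(x,t)=a_\tau(x)t^p$ gives (c) with $w_0=u_0$. ∎
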